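\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\begin{document}

\title[Aspherical 4-manifolds and amenability]{Aspherical 4-manifolds with residually finite amenable fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the fundamental group of a compact aspherical 4-manifold is amenable and residually finite, then it is polycyclic or a solvable Baumslag-Solitar group. Davis and Hillman proved this for elementary amenable groups, and their rigidity and classification theorems therefore hold under the weaker hypothesis. Residual finiteness is not needed if the first Betti number is at least 2. We also show, with no residual hypothesis, that no group of intermediate growth is the fundamental group of a compact orientable aspherical 4-manifold with nonempty connected boundary.
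\end{abstract}

\maketitle

Our aim is to determine the amenable fundamental groups of compact aspherical 4-manifolds without assuming that they are built from finite and abelian groups. Davis and Hillman \cite{DH} settled the elementary amenable case and went on to classify the manifolds. They left two matters open. The first concerns groups of subexponential growth. These are good for 4-dimensional topological surgery \cite{FT,KQ}, and those of intermediate growth are set aside in \cite{DH} only because no finitely presented example of finite cohomological dimension is known. The second, raised in \cite[\S7]{DH}, is whether other amenable groups can occur. The interest of both has grown with the announcement that no group with a noncyclic free subgroup is good \cite{OAI}.

Our first theorem settles both matters for residually finite groups.

\begin{maintheorem}\label{A}
Let $M$ be a compact aspherical $4$-manifold whose fundamental group $\pi$ is amenable and residually finite, and let $N=\partial M$. Then $\pi$ is solvable, and we are in one of the following cases.
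\begin{enumerate}
\setcounter{enumi}{-1}
\item $\pi$ is trivial, and $N$ has the homology of $S^3$.
\item $\pi\cong\Z$, the boundary is connected, and $\pi_1N\to\pi$ is onto and has perfect kernel.
\item $\pi\cong BS(1,m)$ with $m\neq0$, the boundary is connected, $\pi_1N\to\pi$ is onto, and $H^i(M;\Z\pi)\to H^i(N;\Z\pi)$ is bijective for $i\leq2$.
\item $\pi$ is a polycyclic $PD_3$-group. Either $N$ has two components, whose groups both map onto $\pi$, or it has one, whose group maps onto a subgroup of index $2$. These maps have perfect kernels.
\item $M$ is closed, and $\pi$ is a polycyclic $PD_4$-group.
\end{enumerate}
\end{maintheorem}

Theorem A of \cite{DH} is the same statement with the hypothesis ``elementary amenable''. An elementary amenable group of type $FP$ is virtually solvable and constructible \cite{HL,Kr}, and hence residually finite \cite{BB}, so our hypothesis includes theirs. What we prove is that $\pi$ is virtually solvable; the list then comes from their theorem. We deduce Theorem \ref{A} from the following alternative, in which amenability does not appear.

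\begin{maintheorem}\label{B}
Let $M$ be a compact aspherical $4$-manifold with $\chi(M)\leq0$ and residually finite fundamental group $\pi$. If $\pi$ is not virtually solvable, then it has a noncyclic free subgroup, or some subgroup of finite index maps onto an infinite group with Kazhdan's property $(T)$.
\end{maintheorem}

The remaining theorems use homomorphisms to $\Z$ in place of finite quotients.

\begin{maintheorem}\label{C}
Let $M$ be a compact aspherical $4$-manifold with amenable fundamental group $\pi$. Then $\pi$ is polycyclic if either
\begin{enumerate}
\item $\partial M$ is nonempty, and some subgroup of finite index in $\pi$ maps onto $\Z$ with finitely generated kernel; or
\item some subgroup of finite index in $\pi$ maps onto $\Z^2$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{D}
Let $M$ be a compact orientable aspherical $4$-manifold with nonempty connected boundary. If $\pi_1M$ has subexponential growth, then it is virtually nilpotent.
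\end{maintheorem}

These are cases of the question whether amenable groups of finite cohomological dimension are virtually solvable. Degrijse \cite{De} answered it in dimension 2 when the integral group ring is a domain. The sequel \cite{DH2} to \cite{DH} treats arbitrary groups up to homotopy, and concerns realization and decomposition of the pairs $(M,\partial M)$.

The use of the Golod-Shafarevich inequality on finite covers goes back to Lubotzky's work on 3-manifold groups \cite{Lub}. See also \cite{SW,Wi91,KZ}, and \cite{Hi} for a recent use in dimension 4. For closed manifolds, Theorem \ref{B} follows quickly on combining this idea with theorems of Ershov and Jaikin-Zapirain and of Segal. The main difficulty is the boundary. Its number of components may be unbounded in a tower of covers, and then the inequality no longer bounds the first Betti numbers. We show that in such a tower most boundary components have small homology at all primes at once, and derive a contradiction from this.

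Theorem \ref{C} builds on the Novikov ring methods of Kochloukova \cite{Ko} and of Hillman and Kochloukova \cite{HK}, who treated finitely generated kernels in groups of deficiency 1 and in $PD_4$-groups of Euler characteristic 0. Our contribution there is the bounded case with $\cd\pi=3$. Novikov cohomology of HNN extensions is also the subject of a recent preprint of Fisher and Linton \cite{FL}, whose text we have not seen. We claim no novelty for the cases with $\cd\pi\leq2$.

In \S1 we collect the group theory that we need, and in \S2 we derive estimates for the homology of the boundary. Theorems \ref{A} and \ref{B} are proved in \S3. Novikov rings are introduced in \S4 and applied in \S5 to prove Theorems \ref{C} and \ref{D}. We have not settled the case of arbitrary amenable groups, and \S6 records what remains.

\section{Group theoretic preliminaries}

We write $G'$ for the commutator subgroup of $G$, $G^{ab}$ for $G/G'$, and $I_G$ for the augmentation ideal of $\Z G$. Betti numbers over a field $\F$ are written $\beta_i(-;\F)$, and $\F$ is omitted when it is $\Q$. The group $BS(1,m)$ is $\langle a,t\mid tat^{-1}=a^m\rangle$. Our 4-manifolds are connected.

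The group of a compact aspherical manifold is torsion-free, finitely presented and of type $FP$. If $G$ has type $FP$ and $\cd G=n$, then $H^n(G;\Z G)\neq0$ and $H^n(G;A)\cong H^n(G;\Z G)\otimes_{\Z G}A$ for every left module $A$ \cite[VIII.6]{Br}.

An amenable group has no noncyclic free subgroup, and none of its subgroups has an infinite quotient with property $(T)$. The $L^2$-Betti numbers of an infinite amenable group vanish \cite{CG}. In particular, a compact aspherical manifold with nontrivial amenable fundamental group has Euler characteristic 0.

The next two lemmas assemble known results.

\begin{lemma}\label{GS}
Let $G$ be a finitely presented group which has no infinite quotient with property $(T)$. Then for every prime $p$,
\[
\beta_1(G;\F_p)^2\leq4\beta_2(G;\F_p)+4.
\]
\end{lemma}

\begin{proof}
Let $d=\beta_1(G;\F_p)$ and $r=\beta_2(G;\F_p)$. The second mod $p$ cohomology of the pro-$p$ completion of $G$ injects into that of $G$, so the completion has a minimal presentation with $d$ generators and at most $r$ relators. If $d^2>4r+4$, then $\tau=2/d$ lies in $(0,1)$ and $1-d\tau+r\tau^2<0$. Thus $G$ is a Golod-Shafarevich group. Every such group has an infinite quotient with property $(T)$, by \cite[Theorem 1.1]{EJ}.
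\end{proof}

A \emph{residual chain} in $G$ is a descending sequence of normal subgroups of finite index with trivial intersection. A finite group has \emph{rank at most $s$} if each of its subgroups can be generated by $s$ elements.

\begin{lemma}\label{rank}
Let $G$ be a finitely generated group with no noncyclic free subgroup, and let $(G_n)$ be a residual chain in $G$. Suppose that there is an $s$ such that, for all $n$ and all primes $p$, every $p$-subgroup of $G/G_n$ can be generated by $s$ elements. Then $G$ is virtually solvable.
\end{lemma}

\begin{proof}
A finite group whose Sylow subgroups can be generated by $s$ elements can be generated by $s+1$ elements \cite{Gu,Luc}. Hence each $G/G_n$ has rank at most $s+1$, and $\varprojlim G/G_n$ is a profinite group of finite rank. Such a group has an open prosolvable subgroup (see \cite{LM} and \cite[Theorem 8.4.1]{Wi98}). So a subgroup $L$ of finite index in $G$ is residually (finite solvable of rank at most $s+1$).

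Segal \cite{Se} has shown that a finitely generated group with this property has a nilpotent normal subgroup whose quotient is a subdirect product of finitely many linear groups over fields. In our case these linear groups are finitely generated and have no noncyclic free subgroups, since they are quotients of $L$. They are virtually solvable, by the Tits alternative \cite{Ti}, and therefore so is $G$.
\end{proof}

A residual chain in $\pi_1M$ induces one in each peripheral subgroup, but we have no control over the induced chain. The following lemma must therefore apply to every chain.

\begin{lemma}\label{tower}
Let $H$ be a finitely generated, virtually solvable group which is not cyclic and has finite cohomological dimension. Let $(H_n)$ be a residual chain in $H$. Then $H_n^{ab}$ is infinite and not cyclic, for all large $n$.
\end{lemma}

\begin{proof}
The group $H$ is torsion-free, so no $H_n$ is cyclic. It also has finite Hirsch length. By a theorem of Mal'cev it has a nilpotent normal subgroup $F$ such that $H/F$ is virtually abelian \cite[\S5.2]{LR}. The subgroup $\bigcap_nFH_n$ has the same image as $F$ in each $H/H_n$, and so is nilpotent. We may therefore assume that $F=\bigcap_nFH_n$.

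If $F$ has finite index, then $H_n\leq F$ for large $n$. A finitely generated torsion-free nilpotent group which is not cyclic has $\beta_1\geq2$, and we are done. Suppose then that $H/F$ is infinite, and let $A/F$ be an abelian subgroup of finite index. The subgroups $AH_n$ are eventually equal to some subgroup $B$. Since $B'\leq FH_n$ for all $n$, we have $B'\leq F$. Thus for large $n$ the group $H_n'$ lies in $F$, and $H_n$ has the infinite abelian quotient $H_nF/F$.

Suppose that $H_n^{ab}\cong\Z$ for infinitely many $n$. We pass to a subsequence and replace $H$ by its first term, so that $K=H'$ is nilpotent, $H/K=\langle t\rangle\cong\Z$, and $H_n^{ab}\cong\Z$ for all $n$. Let $K_n=K\cap H_n$. Then $H_n/K_n$ is infinite cyclic, and so
\[
K_n=H_n'=[H_n,K_n].
\]
The group $V=K^{ab}$ is a finitely generated module over the noetherian ring $\Z[t,t^{-1}]$, and the image $V_n$ of $K_n$ is a submodule of finite index.

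Fix $n$, let $t^m$ generate the image of $H_n$ in $H/K$, and put $u=t^m-1$. The displayed equation gives $uV_n=V_n$, so $u$ is an automorphism of the noetherian module $V_n$. Also $uV\leq V_n$, since $[H_n,K]\leq K_n$. Hence $V=V_n\oplus\ker u$, and $\ker u$ is a finite submodule of order $[V:V_n]$. But $V$ has a largest finite submodule, so $[V:V_n]$ is bounded independently of $n$.

The groups $K/K_n$ are thus nilpotent of bounded class, with abelianizations $V/V_n$ of bounded order. Hence their orders are bounded. It follows that $K$ is finite, and so trivial. Then $H\cong\Z$, a contradiction.
\end{proof}

\section{General remarks on the homology of the boundary}

\begin{lemma}\label{betti}
Let $X$ be a compact orientable $4$-manifold with $\chi(X)\leq0$ and with $k\geq0$ boundary components. Let $\F$ be a field and let $d=\beta_1(X;\F)$. Then $\beta_2(X;\F)$ and $\beta_1(\partial X;\F)$ are both at most $2d+k-2$.
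\end{lemma}

\begin{proof}
We use coefficients $\F$ throughout. If $k=0$ then $0\leq\beta_2(X)=\chi(X)+2d-2$, and both claims follow. Let $k>0$, and let $e$ be the rank of $H_1(\partial X)\to H_1(X)$. Duality and the exact sequence of the pair give
\[
\beta_3(X)=\dim H_1(X,\partial X)=(d-e)+(k-1).
\]
Hence $\beta_2(X)=\chi(X)-1+d+\beta_3(X)\leq2d+k-2-e$. Moreover, $\beta_1(\partial X)\leq\dim H_2(X,\partial X)+e=\beta_2(X)+e$.
\end{proof}

The bound on $\beta_1(\partial X;\F)$ is attained by $T^j\times D^{4-j}$ for $j=1,2,3$.

\begin{lemma}\label{action}
Let a finite $p$-group $P$ act freely on a closed connected oriented $3$-manifold $Y$, preserving the orientation, and let $b=\beta_1(Y;\F_p)$. Then $P$ can be generated by at most $2+2\sqrt{b+2}$ elements.
\end{lemma}

\begin{proof}
With coefficients $\F_p$ there is an exact sequence
\[
H_2(Y/P)\to H_2(P)\to H_1(Y)_P\to H_1(Y/P)\to H_1(P)\to0.
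\]
The first and fourth terms have equal dimension, by Poincar\'e duality. The dimension $\delta$ of $H_1(P)$ is the least number of generators of $P$. Hence $\beta_2(P;\F_p)\leq b+\delta$. Lemma \ref{GS} applies to the finite group $P$, and gives $\delta^2\leq4(b+\delta)+4$, that is, $(\delta-2)^2\leq4(b+2)$.
\end{proof}

Now let $M$ be a compact orientable aspherical 4-manifold with group $\pi$ and universal cover $\wt M$. Let $Y_1,\dots,Y_\ell$ be the components of $\partial M$, and let $G_i$ be the image of $\pi_1Y_i$ in $\pi$, for some choice of base paths. These \emph{peripheral subgroups} are finitely generated, and their conjugates are the stabilizers of the components of $\partial\wt M$.

\begin{lemma}\label{peripheral}
If $\partial\wt M$ has more than one component, then $H_3(G_i;\Q)\neq0$ for all $i$.
\end{lemma}

\begin{proof}
Let $X=\wt M/G_i$. Then $Y_i$ lifts to a compact component $Y$ of $\partial X$. As $G_i$ fixes one component of $\partial\wt M$, it does not permute the components transitively, and so $\partial X\neq Y$. The group $H_4(X,\partial X;\Q)$ is 0 if $X$ is not compact. Otherwise it is generated by a class whose boundary is the sum of the fundamental classes of all the components of $\partial X$. In neither case is $[Y]$ in the image of the connecting homomorphism. Hence $[Y]$ is nonzero in $H_3(X;\Q)=H_3(G_i;\Q)$.
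\end{proof}

\section{Residually finite fundamental groups}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\pi$ has no noncyclic free subgroup, and that no subgroup of finite index has an infinite quotient with property $(T)$. We must show that $\pi$ is virtually solvable. We may assume that $M$ is orientable.

Let $X$ be a finite cover of $M$ with $k$ boundary components, let $p$ be a prime and let $d=\beta_1(X;\F_p)$. Since $X$ is aspherical and $\chi(X)\leq0$, Lemmas \ref{GS} and \ref{betti} give $d^2\leq4(2d+k-2)+4$. Therefore
\begin{equation}\label{eq1}
\beta_1(X;\F_p)\leq4+2\sqrt{k+3}.
\end{equation}
A second application of Lemma \ref{betti} gives
\begin{equation}\label{eq2}
\beta_1(\partial X;\F_p)\leq k+6+4\sqrt{k+3}.
\end{equation}

Let $(U_n)$ be a residual chain in $\pi$, let $M_n=\wt M/U_n$, and let $k_n$ be the number of components of $\partial M_n$. We claim that the nondecreasing sequence $(k_n)$ is bounded.

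Suppose not. Then $\partial\wt M$ has infinitely many components, so no $G_i$ is cyclic, by Lemma \ref{peripheral}. The subgroups $G_{i,n}=G_i\cap U_n$ form a residual chain in $G_i$. Each component of $\partial M_n$ lying over $Y_i$ is homeomorphic to the regular cover $Y_{i,n}$ of $Y_i$ with group $G_i/G_{i,n}$. Let $\lambda_{i,n}k_n$ be the number of these components. On dividing \eqref{eq2} by $k_n$ we obtain
\begin{equation}\label{eq3}
\sum_{i=1}^\ell\lambda_{i,n}\,\beta_1(Y_{i,n};\F_p)\leq1+\varepsilon_n\qquad\text{for all primes }p,
\end{equation}
where $\varepsilon_n=(6+4\sqrt{k_n+3})/k_n$ tends to 0 and does not depend on $p$. After passing to a subsequence, we may assume that $\lambda_{i,n}$ converges to a limit $\lambda_i$ for each $i$. Let $J=\{i\mid\lambda_i>0\}$. Then $\sum_{i\in J}\lambda_i=1$.

Let $i\in J$. By \eqref{eq3}, the numbers $\beta_1(Y_{i,n};\F_p)$ are bounded independently of $n$ and $p$. By Lemma \ref{action}, so are the numbers of generators of the $p$-subgroups of $G_i/G_{i,n}$. Hence $G_i$ is virtually solvable, by Lemma \ref{rank}. By Lemma \ref{tower}, the group $G_{i,n}^{ab}$ is infinite and not cyclic for large $n$. This group is a quotient of $H_1(Y_{i,n};\Z)$. So for large $n$ we have $\beta_1(Y_{i,n};\F_p)\geq1$ for every prime $p$, and $\beta_1(Y_{i,n};\F_p)\geq2$ for some prime $p$.

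Now fix $j\in J$, and for each large $n$ choose a prime $p_n$ such that $\beta_1(Y_{j,n};\F_{p_n})\geq2$. Taking $p=p_n$ in \eqref{eq3} gives
\[
\lambda_{j,n}+\sum_{i\in J}\lambda_{i,n}\leq1+\varepsilon_n.
\]
In the limit $\lambda_j+1\leq1$, contrary to $j\in J$. This proves the claim.

Let $k$ be an upper bound for the $k_n$. If $U/U_n$ is a $p$-subgroup of $\pi/U_n$, then $\wt M/U$ is covered by $M_n$, and so has at most $k$ boundary components. By \eqref{eq1}, the least number of generators of $U/U_n$ is
\[
\beta_1(U/U_n;\F_p)\leq\beta_1(U;\F_p)\leq4+2\sqrt{k+3}.
\]
Hence $\pi$ is virtually solvable, by Lemma \ref{rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\pi\neq1$ then $\chi(M)=0$, and so $\pi$ is virtually solvable, by Theorem \ref{B}. In any case $\pi$ is elementary amenable, and \cite[Theorem A]{DH} gives the stated list.
\end{proof}

\begin{corollary}\label{borel}
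Let $M$ be as in Theorem \ref{A}, and let $f:M_1\to M$ be a homotopy equivalence from a compact $4$-manifold which maps $\partial M_1$ homeomorphically onto $\partial M$. Then $f$ is homotopic rel boundary to a homeomorphism.
\end{corollary}

\begin{proof}
This is proved in \cite[\S3]{DH} when $\pi_1M$ is elementary amenable, which it is by Theorem \ref{A}.
\end{proof}

In the same way, the classification by peripheral data in \cite[\S\S5--6]{DH} applies to these manifolds.

\section{Novikov rings}

Throughout this section $G$ is a group of type $FP$, and $\varphi:G\to\Z$ is an epimorphism with kernel $K$. Choose $t\in G$ with $\varphi(t)=1$. The \emph{Novikov ring} $\Lambda_+$ consists of the series $\sum_ia_it^i$ with $a_i\in\Z K$ and $a_i=0$ for $i\ll0$. In $\Lambda_-$ we require instead that $a_i=0$ for $i\gg0$. We write $\Lambda$ for either ring. Inversion in $G$ induces an anti-isomorphism between $\Lambda_+$ and $\Lambda_-$.

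Let $C_*$ be a finite resolution of $\Z$ by finitely generated projective left $\Z G$-modules. Then $H_*(G;\Lambda)$ is the homology of $\Lambda\otimes_{\Z G}C_*$, and $H^*(G;\Lambda)$ is the cohomology of the dual complex of right $\Lambda$-modules. Each vanishes in all degrees exactly when $\Lambda\otimes_{\Z G}C_*$ is contractible, and we then say that $G$ is \emph{$\Lambda$-acyclic}. If $\varphi(g)\neq0$ then $g-1$ is a unit in $\Lambda$, and so $H_0(G;\Lambda)=0$. If $G$ is an orientable $PD_n$-group, then $H^q(G;\Lambda_\pm)\cong H_{n-q}(G;\Lambda_\mp)$.

We use the following known facts.
\begin{enumerate}[(i)]
\item $K$ has type $FP_n$ if and only if $H_q(G;\Lambda_+)=H_q(G;\Lambda_-)=0$ for all $q\leq n$. This is Sikorav's criterion; see \cite{Bi,HK,Fi}.
\item If $G$ has no noncyclic free subgroup, then $\varphi$ comes from a splitting of $G$ as an ascending HNN extension with finitely generated base \cite{BS}. Hence at least one of $H_1(G;\Lambda_+)$ and $H_1(G;\Lambda_-)$ is 0 \cite{BNS,Bi}.
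\item A finitely presented group with no noncyclic free subgroup and with $\beta_1\geq2$ maps onto $\Z$ with finitely generated kernel \cite[Theorem D]{BNS}.
\end{enumerate}

The next lemma is also standard; compare \cite{HK}.

\begin{lemma}\label{fibre}
If $G$ is $\Lambda_+$-acyclic and $\Lambda_-$-acyclic, then $K$ has type $FP$, and $H^q(K;\Z K)\cong H^{q+1}(G;\Z G)$ as right $\Z K$-modules for all $q$. In particular, $\cd K=\cd G-1$.
\end{lemma}

\begin{proof}
The first assertion follows from (i), since $\cd K<\infty$. The module of all two-sided series $\sum_ia_it^i$ is the coinduced module $\Hom_{\Z K}(\Z G,\Z K)$. So there is an exact sequence of $(\Z G,\Z K)$-bimodules
\[
0\to\Z G\to\Lambda_+\oplus\Lambda_-\to\Hom_{\Z K}(\Z G,\Z K)\to0.
\]
The cohomology sequence and Shapiro's Lemma give the isomorphisms.
\end{proof}

We shall transfer the vanishing of $L^2$-Betti numbers to $\Lambda$. If $A$ is a matrix over $\Z G$, let $\rk_GA$ be the von Neumann dimension of the closure of its image, where $A$ acts on row vectors over $\ell^2G$ \cite{Lu}. This is a \emph{faithful rank function}, by which we mean that it is positive on nonzero matrices, takes the value 1 on $(1)$, is additive on block sums, and satisfies
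\[
\rk AB\leq\min\{\rk A,\rk B\},\qquad\rk AB+\rk BC\leq\rk B+\rk ABC.
\]
The following construction is a form of the natural extension of rank functions used by Jaikin-Zapirain \cite{JZ}. We include the details.

\begin{lemma}\label{extend}
The function $\rk_G$ extends to a faithful rank function $\rk$ on matrices over $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda=\Lambda_+$. Let $R$ be the subring of series with no terms of negative degree. Then $R/t^rR$ is a free left $\Z K$-module of rank $r$. Right multiplication by an $m\times n$ matrix $A$ over $R$ therefore gives an $rm\times rn$ matrix $A_r$ over $\Z K$, and $(AB)_r=A_rB_r$. Let $\rk A$ be the limit of $\frac1r\rk_KA_r$ along a fixed nonprincipal ultrafilter. This is normalized and additive, and satisfies both inequalities. Since $\rk(t)=1$, the inequalities give $\rk tA=\rk A=\rk At$. We may thus extend $\rk$ to $\Lambda$ by setting $\rk A=\rk t^jA$ for large $j$. The extension is unchanged by multiplication on either side by powers of $t$, and so retains these properties.

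Let $A\neq0$. After multiplying by a power of $t$, we may assume that $A$ has entries in $R$ and nonzero constant term $A^0$. Then $A_r$ is block triangular, with diagonal blocks $t^iA^0t^{-i}$ for $0\leq i<r$. Hence $\rk A\geq\rk_KA^0>0$.

Finally, let $A$ have entries in $\Z G$. We may assume that their terms have degrees between 0 and $w$. Let $Z\leq(\ell^2G)^m$ be the kernel of $A$, and let $E_r$ be the subspace of vectors supported in degrees $0,\dots,r-1$. Let $Q$ and $P_r$ be the orthogonal projections onto $Z$ and $E_r$. The operator $P_rQP_r$ lies between 0 and 1, is the identity on $Z\cap E_r$, has image in $P_rZ$, and has $K$-trace $r\dim_GZ$. Therefore
\[
\dim_K(Z\cap E_r)\leq r\dim_GZ\leq\dim_K\ol{P_rZ}.
\]
A vector in $\ker A_r\leq E_r$ which vanishes in the top $w$ degrees lies in $Z$, and $A_r$ maps $P_rZ$ to vectors supported in the bottom $w$ degrees. Hence
\[
r\dim_GZ-wn\leq\dim_K\ker A_r\leq r\dim_GZ+wm.
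\]
It follows that $\rk A=m-\dim_GZ=\rk_GA$.
\end{proof}

\begin{lemma}\label{vanish}
Suppose that $G$ is amenable and that $H_q(G;\Lambda)=0$ for $q<a$.
\begin{enumerate}
\item If $H^q(G;\Lambda)=0$ for $q>a$, then $G$ is $\Lambda$-acyclic.
\item If $\cd G=a+1$, then the $\Lambda$-module $H^{a+1}(G;\Lambda)$ has projective dimension at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $C_*$ to have length $\cd G$. By hypothesis we can split off from $\Lambda\otimes_{\Z G}C_*$ summands of the form $P\xrightarrow{\cong}P$, leaving a complex $D_*$ of finitely generated projective modules with $D_q=0$ for $q<a$.

If we represent projective modules by idempotent matrices, then $\rk$ is defined on such modules and on the maps between them. The numbers $\rk D_q-\rk\partial_q-\rk\partial_{q+1}$ are not affected by the summands that we removed. By Lemma \ref{extend} they are the $L^2$-Betti numbers of $G$, and so are 0. In particular, $\rk\partial_{a+1}=\rk D_a$.

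Let $y:D_a\to\Lambda$ be a cocycle. The second rank inequality, with the idempotent of $D_a$ as the middle matrix, gives $\rk\partial_{a+1}+\rk y\leq\rk D_a$. Hence $\rk y=0$, and so $y=0$. Thus $H^q(G;\Lambda)=0$ for $q\leq a$, which proves (1). In case (2) we obtain a projective resolution
\[
0\to\Hom_\Lambda(D_a,\Lambda)\to\Hom_\Lambda(D_{a+1},\Lambda)\to H^{a+1}(G;\Lambda)\to0.\qedhere
\]
\end{proof}

\section{Fundamental groups which map onto the integers}

We shall retain just one consequence of duality as we pass from a group to the kernel of a map to $\Z$. Say that $G$ has \emph{boundary type $n$} if it has type $FP$, $\cd G=n$, and there is a right $G$-set $S$ such that $H^n(G;\Z G)$ is isomorphic to the kernel of the augmentation $\Z[S]\to\Z$.

An orientable $PD_n$-group has boundary type $n$, with $S$ a pair of fixed points. If $M$ is a compact orientable aspherical 4-manifold with $\cd\pi_1M=3$, then $\pi_1M$ has boundary type 3, with $S=\pi_0(\partial\wt M)$. Indeed, duality identifies $H^3(M;\Z\pi_1M)$ with $H_1(\wt M,\partial\wt M)=\wt H_0(\partial\wt M)$. If $G$ has boundary type $n$ and satisfies the hypothesis of Lemma \ref{fibre}, then $K$ has boundary type $n-1$.

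Let $G$ have boundary type $n$, and let $\varphi:G\to\Z$ be onto. We tensor the augmentation sequence of $\Z[S]$ with $\Lambda_\pm$. Since $\Z\otimes_{\Z G}\Lambda_\pm=0$ and $\Tor_1^{\Z G}(\Z,\Lambda_\pm)\cong H_1(G;\Lambda_\mp)$, we obtain an exact sequence
\begin{equation}\label{top}
H_1(G;\Lambda_\mp)\to H^n(G;\Lambda_\pm)\to\bigoplus_H\Lambda_\pm/I_H\Lambda_\pm\to0.
\end{equation}
Here $H$ runs over the stabilizers of a set of orbit representatives in $S$, and the second map is $\Lambda_\pm$-linear. The summand $\Lambda/I_H\Lambda$ is 0 if $\varphi(H)\neq0$. It is nonzero if $H\leq K$, since it then maps onto a ring of Laurent series over $\Z$.

\begin{lemma}\label{two}
An amenable group $G$ of boundary type $2$ is polycyclic.
\end{lemma}

\begin{proof}
Groups of cohomological dimension 2 satisfy the weak Bass Conjecture \cite{Ec}: the von Neumann dimension of a finitely generated projective $\Z G$-module $P$ is the rank of $\Z\otimes_{\Z G}P$. Hence $1-\beta_1(G)+\beta_2(G)$ equals the $L^2$-Euler characteristic, which is 0. So there is an epimorphism $\varphi:G\to\Z$.

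By (ii) we may assume that $H_1(G;\Lambda_+)=0$. Then $G$ is $\Lambda_+$-acyclic, by Lemma \ref{vanish}(1) with $a=2$. The sequence \eqref{top} for $\Lambda_+$ shows that $\varphi$ is nonzero on every stabilizer. The sequence \eqref{top} for $\Lambda_-$ then gives $H^2(G;\Lambda_-)=0$. So $G$ is also $\Lambda_-$-acyclic, by Lemma \ref{vanish}(1) with $a=1$. By Lemma \ref{fibre}, the kernel of $\varphi$ has cohomological dimension 1. It is therefore free and amenable, and so is infinite cyclic.
\end{proof}

\begin{lemma}\label{three}
An amenable orientable $PD_3$-group $G$ with $\beta_1(G)>0$ is polycyclic.
\end{lemma}

\begin{proof}
By (ii) there is an epimorphism $\varphi:G\to\Z$ with $H_1(G;\Lambda_+)=0$. Since $H^3(G;\Lambda_+)\cong H_0(G;\Lambda_-)=0$, Lemma \ref{vanish}(1) shows that $G$ is $\Lambda_+$-acyclic. It is then $\Lambda_-$-acyclic, by duality. Hence $\ker\varphi$ has boundary type 2, and Lemma \ref{two} applies.
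\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
It is enough to show that $\pi$ is virtually polycyclic, for then it is solvable by \cite[Theorem A]{DH}. We pass to a finite cover, and use (iii) in case (2). We may thus assume that $M$ is orientable, that $\varphi:\pi\to\Z$ is an epimorphism with finitely generated kernel $K$, and that $\beta_1(\pi)\geq2$ if $M$ is closed. By (i), $H_q(\pi;\Lambda_\pm)=0$ for $q\leq1$.

If $\cd\pi\leq2$, then $\pi$ is $\Lambda_\pm$-acyclic by Lemma \ref{vanish}(1). Hence $\cd K\leq1$, by Lemma \ref{fibre}, and $K$ is cyclic.

Suppose that $\cd\pi=3$. Then $\wt H_0(\partial\wt M)\neq0$, and so Lemma \ref{peripheral} applies. By \eqref{top},
\[
H^3(\pi;\Lambda)\cong\bigoplus_{i=1}^\ell\Lambda/I_{G_i}\Lambda.
\]
This module has projective dimension at most 1, by Lemma \ref{vanish}(2). So each right ideal $I_{G_i}\Lambda$ is projective.

Suppose that some peripheral subgroup $H=G_i$ lies in $K$. Let $h_1,\dots,h_d$ generate $H$. The epimorphism $\Lambda^d\to I_H\Lambda$ which sends $(x_j)$ to $\sum_j(h_j-1)x_j$ has a section $\sigma$. Let $\rho:\Lambda\to\Z H$ be the map which discards all group elements outside $H$. This is well defined because $H\leq K$, and it is a retraction of $\Z H$-bimodules. Applying $\rho$ to each coordinate of $\sigma|_{I_H}$ gives a section of $(\Z H)^d\to I_H$. Thus $I_H$ is projective and $\cd H\leq1$, contrary to Lemma \ref{peripheral}.

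Hence $\varphi(G_i)\neq0$ for all $i$, and so $H^3(\pi;\Lambda_\pm)=0$. By Lemma \ref{vanish}(1), $\pi$ is $\Lambda_\pm$-acyclic. Therefore $K$ has boundary type 2, and is polycyclic by Lemma \ref{two}.

Finally, suppose that $\cd\pi=4$, so that $M$ is closed. By duality, $H^q(\pi;\Lambda_\pm)=0$ for $q\geq3$. Lemmas \ref{vanish}(1) and \ref{fibre} show that $K$ is an orientable $PD_3$-group, as in \cite{HK}. Since $\beta_1(K)\geq\beta_1(\pi)-1>0$, it is polycyclic by Lemma \ref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We may assume that $\pi=\pi_1M$ is nontrivial. It is amenable, and so $\chi(M)=0$. Lemma \ref{betti} with $k=1$ gives $2\beta_1(M)-1\geq0$, and so $\pi$ maps onto $\Z$. In a finitely generated group of subexponential growth, the kernel of a homomorphism to $\Z$ is finitely generated \cite{Ro}. Hence $\pi$ is polycyclic, by Theorem \ref{C}. A polycyclic group of subexponential growth is virtually nilpotent \cite{Wo}.
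\end{proof}

The hypothesis of Theorem \ref{C} can sometimes be read from the boundary alone.

\begin{corollary}
Let $M$ be a compact orientable aspherical $4$-manifold with amenable fundamental group. If $\beta_1(\partial M)>\beta_0(\partial M)$, then $\pi_1M$ is polycyclic.
\end{corollary}

\begin{proof}
If $\pi_1M\neq1$ then $\chi(M)=0$, and Lemma \ref{betti} gives $2\beta_1(M)-2>0$. So Theorem \ref{C}(2) applies.
\end{proof}

The conclusion of Corollary \ref{borel} holds for all these manifolds as well.

\section{Other amenable groups}

We do not know whether residual finiteness can be omitted from Theorem \ref{A}. Suppose that $M$ is a compact aspherical 4-manifold whose group $\pi$ is amenable but not solvable. Then $\pi$ is not residually finite, and all its subgroups of finite index have $\beta_1\leq1$, by Theorems \ref{A} and \ref{C}.

If $M$ is orientable and has nonempty connected boundary, then $\beta_1(\pi)=1$, by Lemma \ref{betti}. By (ii) and Theorem \ref{C}(1), $\pi$ must then be a strictly ascending HNN extension of a finitely generated group. In that situation the first Novikov homology vanishes on one side only, and our argument stops.

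For other boundaries, and for closed manifolds, there is a further obstacle. Our two methods start from finite quotients and from maps to $\Z$ respectively, and so neither applies to an amenable $PD_3$- or $PD_4$-group with no proper subgroup of finite index. We do not know whether such a group exists.

\begin{thebibliography}{Wi98}

\bibitem[BB]{BB} G. Baumslag and R. Bieri, Constructable solvable groups, Math. Z. 151 (1976), 249--257.

\bibitem[Bi]{Bi} R. Bieri, Deficiency and the geometric invariants of a group (with an appendix by P. Schweitzer), J. Pure Appl. Algebra 208 (2007), 951--959.

\bibitem[BNS]{BNS} R. Bieri, W. D. Neumann and R. Strebel, A geometric invariant of discrete groups, Invent. Math. 90 (1987), 451--477.

\bibitem[BS]{BS} R. Bieri and R. Strebel, Almost finitely presented soluble groups, Comment. Math. Helv. 53 (1978), 258--278.

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.

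\bibitem[CG]{CG} J. Cheeger and M. Gromov, $L_2$-cohomology and group cohomology, Topology 25 (1986), 189--215.

\bibitem[DH]{DH} J. F. Davis and J. A. Hillman, Aspherical 4-manifolds with elementary amenable fundamental group, arXiv:2501.12512.

\bibitem[DH2]{DH2} J. F. Davis and J. A. Hillman, Aspherical $PD_4$-pairs, arXiv:2608.21717.

\bibitem[De]{De} D. Degrijse, Amenable groups of finite cohomological dimension and the zero divisor conjecture, arXiv:1609.07635.

\bibitem[Ec]{Ec} B. Eckmann, Cyclic homology of groups and the Bass conjecture, Comment. Math. Helv. 61 (1986), 193--202.

\bibitem[EJ]{EJ} M. Ershov and A. Jaikin-Zapirain, Kazhdan quotients of Golod-Shafarevich groups, Proc. London Math. Soc. 102 (2011), 599--636; arXiv:0908.3734.

\bibitem[Fi]{Fi} S. P. Fisher, Improved algebraic fibrings, Compos. Math. 160 (2024).

\bibitem[FL]{FL} S. P. Fisher and M. Linton, On the Novikov cohomology of HNN extensions, arXiv:2611.37821.

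\bibitem[FT]{FT} M. H. Freedman and P. Teichner, 4-manifold topology I: subexponential groups, Invent. Math. 122 (1995), 509--529.

\bibitem[Gu]{Gu} R. M. Guralnick, On the number of generators of a finite group, Arch. Math. 53 (1989), 521--523.

\bibitem[Hi]{Hi} J. A. Hillman, Virtually solvable groups with balanced presentations, arXiv:2611.21875.

\bibitem[HK]{HK} J. A. Hillman and D. H. Kochloukova, Finiteness conditions and $PD_r$-group covers of $PD_n$-complexes, Math. Z. 256 (2007), 45--56.

\bibitem[HL]{HL} J. A. Hillman and P. A. Linnell, Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable, J. Austral. Math. Soc. 52 (1992), 237--241.

\bibitem[JZ]{JZ} A. Jaikin-Zapirain, The base change in the Atiyah and the L\"uck approximation conjectures, Geom. Funct. Anal. 29 (2019), 464--538.

\bibitem[Ko]{Ko} D. H. Kochloukova, On a conjecture of E. Rapaport Strasser about knot-like groups and its pro-$p$ version, J. Pure Appl. Algebra 204 (2006), 536--554.

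\bibitem[KZ]{KZ} D. H. Kochloukova and P. A. Zalesskii, Profinite and pro-$p$ completions of Poincar\'e duality groups of dimension 3, Trans. Amer. Math. Soc. 360 (2008), 1927--1949.

\bibitem[Kr]{Kr} P. H. Kropholler, Cohomological dimension of soluble groups, J. Pure Appl. Algebra 43 (1986), 281--287.

\bibitem[KQ]{KQ} V. S. Krushkal and F. Quinn, Subexponential groups in 4-manifold topology, Geom. Topol. 4 (2000), 407--430.

\bibitem[LR]{LR} J. C. Lennox and D. J. S. Robinson, \emph{The Theory of Infinite Soluble Groups}, Oxford University Press, 2004.

\bibitem[Lub]{Lub} A. Lubotzky, Group presentation, $p$-adic analytic groups and lattices in $SL_2(\mathbb C)$, Ann. of Math. 118 (1983), 115--130.

\bibitem[LM]{LM} A. Lubotzky and A. Mann, Residually finite groups of finite rank, Math. Proc. Cambridge Philos. Soc. 106 (1989), 385--388.

\bibitem[Luc]{Luc} A. Lucchini, A bound on the number of generators of a finite group, Arch. Math. 53 (1989), 313--317.

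\bibitem[L\"u]{Lu} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem[OAI]{OAI} OpenAI, A boundary-only obstruction to four-dimensional disk embedding, preprint, September 2026, github.com/openai/math.

\bibitem[Ro]{Ro} S. Rosset, A property of groups of non-exponential growth, Proc. Amer. Math. Soc. 54 (1976), 24--26.

\bibitem[Se]{Se} D. Segal, A footnote on residually finite groups, Israel J. Math. 94 (1996), 1--5.

\bibitem[SW]{SW} P. B. Shalen and P. Wagreich, Growth rates, $\Z_p$-homology, and volumes of hyperbolic 3-manifolds, Trans. Amer. Math. Soc. 331 (1992), 895--917.

\bibitem[Ti]{Ti} J. Tits, Free subgroups in linear groups, J. Algebra 20 (1972), 250--270.

\bibitem[Wi91]{Wi91} J. S. Wilson, Finite presentations of pro-$p$ groups and discrete groups, Invent. Math. 105 (1991), 177--183.

\bibitem[Wi98]{Wi98} J. S. Wilson, \emph{Profinite Groups}, Oxford University Press, 1998.

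\bibitem[Wo]{Wo} J. A. Wolf, Growth of finitely generated solvable groups and curvature of Riemannian manifolds, J. Differential Geom. 2 (1968), 421--446.

\end{thebibliography}

\end{document}
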